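\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ed}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\dA}{\mathbf{d}^{S}_{\tilde{\mathcal{A}}}}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\title[The gauge bracket on singular Sternberg spaces]
{A short derivation of the gauge bracket on singular Sternberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Perlmutter and Rodriguez-Olmos that describes the Poisson strata of $(T^*M)/G$ when $G$ acts properly on $M$ with one orbit type. The gauge bracket is computed at a single point, from Noether's theorem and one identity for the canonical symplectic form. The same identity gives the minimal coupling forms on the symplectic leaves. Beyond elementary symplectic geometry, only the slice theorem is used.
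\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Poisson reduction of $T^*M$ by a Lie group $G$ that acts properly on $M$, all stabilizers being conjugate to one subgroup $H$. The lifted action usually has several orbit types, so the quotient is stratified. Perlmutter and Rodriguez-Olmos \cite[Theorem 8]{PeRo} showed that a connection turns each stratum into a bundle over $T^*(M/G)$, on which the reduced bracket is the sum of a canonical term, a curvature term and a Lie-Poisson term. Their proof first finds the symplectic leaves, using singular symplectic reduction and commuting reduction, and computes the forms on them. It then postulates the bracket and compares it with these forms in local coordinates.

We derive the bracket directly, in the same generality. Let $F_1,F_2$ be invariant functions on $T^*M$, let $\J$ be the momentum map and write $\J_\xi=\langle\J,\xi\rangle$. Noether's theorem gives
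\[
\{F_1,F_2\}=\{F_1-\J_{\xi_1},F_2-\J_{\xi_2}\}-\J_{[\xi_1,\xi_2]}
\qquad\text{for all }\xi_1,\xi_2\in\g .
\]
At a given point, take for $\xi_i$ the derivative of $F_i$ with respect to the momentum. The last term is then the Lie-Poisson term, and the Hamiltonian vector of $F_i-\J_{\xi_i}$ projects to a horizontal vector of $M$. On such vectors the symplectic form is that of $T^*(M/G)$ corrected by the curvature, and this accounts for the other two terms. We never need the symplectic form in the directions of the group orbits, nor any information about the leaves.

Section 2 fixes notation and recalls the slice theorem. In Section 3 we set up the Sternberg space and prove the identity for the symplectic form, Proposition \ref{horizontal}. The bracket is obtained in Section 4, as Theorem \ref{bracket theorem}. Section 5 is not needed for that theorem. There we show that Proposition \ref{horizontal} also yields the minimal coupling forms of \cite[Theorems 6 and 7]{PeRo}, and we identify the leaves.

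We close with some remarks on earlier work. For free actions the construction goes back to Sternberg \cite{St} and Weinstein \cite{We}, and the bracket to Montgomery, Marsden and Ratiu \cite{MoMaRa}; see \cite{Za,HuPeRa} for intrinsic and algebraic proofs. For one orbit type, Hochgerner \cite{Ho} described the symplectic quotients in Weinstein's realization. Hochgerner and Rainer \cite[Theorem 5.11]{HoRa} found the bracket in that realization, for compact groups and the mechanical connection, starting from a formula for the whole symplectic form.

Our ingredients are known separately. The function $F-\J_\xi$ is the augmented Hamiltonian from the theory of relative equilibria \cite{Ma}. The calculation in Proposition \ref{horizontal} is one of the cases treated in the proof of \cite[Theorem 7]{PeRo}, and it is familiar from the reduction of Chaplygin systems (see \cite{HoGa}). Lemma \ref{extension} is standard (compare \cite{FeOrRa}), and Lemma \ref{fiber} is a special case of a theorem of Sjamaar and Lerman \cite{SjLe}. All three statements are proved below. Our contribution is the observation that, after $\J_\xi$ is subtracted, the horizontal calculation determines the whole bracket.

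\section{Background and preliminaries}

Infinitesimal generators are written $\xi\cdot z$, and $G$ acts on $\g^*$ by the coadjoint action. The components of a manifold may have different dimensions.

\subsection{Proper actions}
Let $G$ act properly on a manifold $N$, and let $z\in N$ have the (compact) stabilizer $K$. Choose a $K$-invariant complement $W$ to $\g\cdot z$ in $T_zN$. The slice theorem \cite[Chapter 2]{DuKo} identifies a neighborhood of $G\cdot z$ equivariantly with $G\times_KW$, in such a way that $z=[e,0]$ and the derivative of $w\mapsto[e,w]$ at $0$ is the inclusion $W\subset T_zN$.

Let $N_{(K)}$ be the set of points whose stabilizer is conjugate to $K$. The stabilizer of $[e,w]$ is $K_w$, and a compact Lie group is not isomorphic to a proper closed subgroup of itself. Hence
\begin{equation}\label{tube}
N_{(K)}\cap(G\times_KW)=G/K\times W^K ,
\end{equation}
where $W^K$ is the fixed subspace. So $N_{(K)}$ is a submanifold, and the stratum $N_{(K)}/G$ is a manifold with chart $W^K$.

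\begin{lemma}\label{extension}
Every $f\in C^\infty(N_{(K)}/G)$ is induced, near $[z]$, by a smooth invariant function $F$ on a neighborhood of $G\cdot z$ in $N$. The covector $\ed F(z)$ is the same for all such $F$.
\end{lemma}

\begin{proof}
Let $\bar w\in W^K$ be the $K$-average of $w\in W$. One choice is $F([g,w])=f(\bar w)$. For any choice, $\ed F(z)$ is $K$-invariant and vanishes on $\g\cdot z$, so its value on $\xi\cdot z+w$ is $\ed F(z)(\bar w)=\ed f([z])(\bar w)$.
\end{proof}

If $N$ has an invariant Poisson bracket, the lemma allows us to define
\[
\{f_1,f_2\}([z]):=\{F_1,F_2\}(z).
\]
This function is induced by the smooth invariant function $\{F_1,F_2\}$, so it is smooth and the axioms of a Poisson bracket are inherited from $N$. This is the \emph{reduced Poisson structure} of $N_{(K)}/G$. By construction, the inclusion of each stratum in $N/G$ is a Poisson map.

\subsection{Cotangent lifts}
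Let $\tau_M:T^*M\to M$ be the projection, $\Theta_M$ the canonical one-form and $\omega_M=-\ed\Theta_M$. Our conventions are $\omega_M(X_F,\cdot)=\ed F$ and $\{F_1,F_2\}=\omega_M(X_{F_1},X_{F_2})$. A lifted action has the equivariant momentum map $\J_\xi(z)=\langle z,\xi\cdot\tau_M(z)\rangle$, and for every invariant function $F$,
\begin{equation}\label{noether}
X_{\J_\xi}(z)=\xi\cdot z,\qquad \{F,\J_\xi\}=0,\qquad \{\J_\xi,\J_\eta\}=\J_{[\xi,\eta]} .
\end{equation}

\subsection{Singular connections}
From now on $G$ acts properly on $M=M_{(H)}$. By \eqref{tube}, $\pi:M\to M/G$ is a smooth fiber bundle. The spaces $\g/\g_m\simeq\g\cdot m$ form a vector bundle $\nu\simeq\ker T\pi$. Its dual $\nu^*$ is the subbundle of $M\times\g^*$ whose fibers are the annihilators $\g_m^\circ$.

\begin{definition}[\cite{PeRo}]
A singular connection is an equivariant vector bundle map $\A:TM\to\nu$ over $M$ such that $\A(\xi\cdot m)=[\xi]\in\g/\g_m$. Vectors in $\ker\A$ are called horizontal. The curvature is given on horizontal vector fields by
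\[
B(V_1,V_2)=-\A([V_1,V_2]).
\]
\end{definition}

The curvature is equivariant, and it is tensorial because $\A(V_i)=0$. We fix an arbitrary singular connection $\A$.

\section{The singular Sternberg space}

\subsection{The strata}
Following \cite{PeRo}, consider the fiber product
\[
\tilde M\times\nu^*:=\{(\alpha,m,\mu)\in T^*(M/G)\times M\times\g^*\,:\,\tau_{M/G}(\alpha)=\pi(m),\ \mu\in\g_m^\circ\},
\]
with the action $g\cdot(\alpha,m,\mu)=(\alpha,g\cdot m,g\cdot\mu)$. The dual of the bundle isomorphism $(T\pi,\A):TM\to\pi^*T(M/G)\oplus\nu$ is the equivariant diffeomorphism
\begin{equation}\label{identification}
\tilde M\times\nu^*\to T^*M,\qquad(\alpha,m,\mu)\mapsto\alpha\circ T_m\pi+\mu\circ\A_m .
\end{equation}
We use it to identify the two spaces. For $z=(\alpha,m,\mu)$ we then have $\tau_M(z)=m$ and $\J(z)=\mu$, and we put $p(z):=\alpha$. The \emph{singular Sternberg space} is the quotient $S=\tilde M\times_G\nu^*$. Its strata are
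\[
S^{(K)}=(T^*M)_{(K)}/G=\tilde M\times_G\nu^*_{(K)} .
\]
A point $s\in S$ will always be represented by a triple $z=(\alpha,m,\mu)$ with $G_m=H$.

Apply the slice theorem at $m$ with $W=\ker\A_m$. Since $M$ has one orbit type, \eqref{tube} gives $W=W^H$. The slice is therefore a local section $\sigma:U\to M$ of $\pi$, which is horizontal at $m$ and has stabilizer $H$ at every point, and $\pi^{-1}(U)=G/H\times U$. Consequently
\begin{equation}\label{model}
T^*U\times(G\times_H\h^\circ)\to p^{-1}(T^*U),\qquad
(\alpha,[g,\mu])\mapsto g\cdot\bigl(\alpha,\sigma(\tau_{M/G}(\alpha)),\mu\bigr)
\end{equation}
is an equivariant diffeomorphism.

The stabilizer of $(\alpha,[e,\mu])$ is $H_\mu$. Let $\h^\circ_{(K)}$ be the set of $\mu\in\h^\circ$ for which $H_\mu$ is conjugate to $K$ in $G$. By the argument for \eqref{tube}, this set agrees near each of its points with an orbit type manifold of the $H$-action. Thus \eqref{model} shows that $S^{(K)}$ is a fiber bundle over $T^*(M/G)$ with fiber $\h^\circ_{(K)}/H$.

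\subsection{Covariant derivative and curvature}
For $v\in T_\alpha T^*(M/G)$, let $v^h\in T_mM$ be the horizontal vector over $T\tau_{M/G}(v)$, and put
\[
\hor_zv:=(v,v^h,0).
\]
As $\sigma$ is horizontal at $m$, this is the derivative of \eqref{model} in the direction $v$ of the first factor. So it is tangent to the orbit type manifold of $z$, and projects to a vector $\hor_sv\in T_sS^{(K)}$. For $f\in C^\infty(S^{(K)})$ we define
\[
\dA f(s)(v):=\ed f(s)(\hor_sv),\qquad
b_s(v_1,v_2):=\langle\mu,B(v_1^h,v_2^h)\rangle .
\]
By equivariance both depend only on $s$. The first is the covariant derivative of $f$. The second is the momentum paired with the reduced curvature, written $\langle[\mu],\tilde{\mathcal B}(v_1,v_2)\rangle$ in \cite{PeRo}. Note that $b_s$ vanishes when either argument lies in
\[
\Lambda:=\ker T_\alpha\tau_{M/G},
\]
which is a Lagrangian subspace for $\omega_{M/G}$.

\begin{proposition}\label{horizontal}
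Let $E_z$ be the space of vectors $y\in T_z(T^*M)$ such that $T\tau_M(y)$ is horizontal. For $y_1,y_2\in E_z$,
\[
\omega_M(y_1,y_2)=(\omega_{M/G}-b_s)\bigl(Tp(y_1),Tp(y_2)\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{identification} and the relation $\pi\circ\tau_M=\tau_{M/G}\circ p$, we have $\Theta_M=p^*\Theta_{M/G}+\theta$, where $\theta=\langle\J,\A\circ T\tau_M\rangle$. Hence $\omega_M=p^*\omega_{M/G}-\ed\theta$. Extend each $y_i$ to a local vector field $Y_i$ that is $\tau_M$-related to a horizontal vector field $V_i$. Then $\theta(Y_i)=0$, so
\[
\ed\theta(Y_1,Y_2)=-\theta([Y_1,Y_2])=\langle\J,B(V_1,V_2)\rangle .
\]
Since $V_i(m)=(Tp(y_i))^h$, the value at $z$ is $b_s(Tp(y_1),Tp(y_2))$.
\end{proof}

\section{The Poisson stratification}

Let $s=[\alpha,m,\mu]\in S^{(K)}$. For $f\in C^\infty(S^{(K)})$, let $\bar f$ be the restriction of $f$ to the fiber $\h^\circ_{(K)}/H$ over $\alpha$. Let $\bar f^\circ$ be any smooth $H$-invariant function, defined near $H\cdot\mu$ in $\g^*$, that induces $\bar f$ near $[\mu]$. To obtain one, apply Lemma \ref{extension} to the $H$-action on $\h^\circ$ and compose with an $H$-equivariant linear projection $\g^*\to\h^\circ$. For a covector $\beta$ on $T^*(M/G)$, define $\beta^\sharp$ by $\omega_{M/G}(\beta^\sharp,\cdot)=\beta$.

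\begin{theorem}[{\cite[Theorem 8]{PeRo}}]\label{bracket theorem}
Let $G$ act properly on $M=M_{(H)}$, and let $\A$ be a singular connection. For $f_1,f_2\in C^\infty(S^{(K)})$ and $s=[\alpha,m,\mu]\in S^{(K)}$ with $G_m=H$, put
\[
v_i=\dA f_i(s)^\sharp,\qquad \xi_i=\frac{\delta\bar f_i^\circ}{\delta\mu}:=\ed\bar f_i^\circ(\mu)\in\g .
\]
Then the reduced Poisson bracket of $S^{(K)}$ is
\begin{equation}\label{bracket}
\{f_1,f_2\}(s)=\omega_{M/G}(v_1,v_2)+b_s(v_1,v_2)-\langle\mu,[\xi_1,\xi_2]\rangle .
\end{equation}
The last term does not depend on the extensions $\bar f_i^\circ$. It defines a Poisson bracket on the fiber $\h^\circ_{(K)}/H$, the $(-)$ homogeneous Lie-Poisson bracket.
\end{theorem}

\begin{proof}
Let $z=(\alpha,m,\mu)$, and let $F_i$ be an invariant function inducing $f_i$ near $s$. Consider the Hamiltonian vector of $F_i-\J_{\xi_i}$ at $z$,
\[
y_i:=X_{F_i}(z)-\xi_i\cdot z .
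\]
By \eqref{noether},
\begin{equation}\label{subtract}
\omega_M(y_1,y_2)=\{F_1-\J_{\xi_1},F_2-\J_{\xi_2}\}(z)=\{f_1,f_2\}(s)+\langle\mu,[\xi_1,\xi_2]\rangle .
\end{equation}

We claim that $y_i\in E_z$. The $H$-invariant functions $F_i(\alpha,m,\cdot)$ and $\bar f_i^\circ|_{\h^\circ}$ both induce $\bar f_i$, so by Lemma \ref{extension} they have the same differential at $\mu$. By Hamilton's equations, $T\tau_M(X_{F_i}(z))$ is the derivative of $F_i$ along the fiber $T_m^*M$. Pairing it with $\lambda\circ\A_m$, for any $\lambda\in\h^\circ$, gives
\[
\bigl\langle\lambda,\A\bigl(T\tau_M(X_{F_i}(z))\bigr)\bigr\rangle
=\ddt F_i(\alpha,m,\mu+t\lambda)=\langle\lambda,\xi_i\rangle=\langle\lambda,\A(\xi_i\cdot m)\rangle .
\]
This proves the claim.

Put $u_i=Tp(y_i)$. Each vector $\hor_zv$ lies in $E_z$ and is annihilated by $T\J$, so Proposition \ref{horizontal} gives
\begin{equation}\label{solve}
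(\omega_{M/G}-b_s)(u_i,v)=\omega_M(y_i,\hor_zv)=\ed F_i(\hor_zv)=\omega_{M/G}(v_i,v).
\end{equation}
Taking $v\in\Lambda$ shows that $u_i-v_i$ is $\omega_{M/G}$-orthogonal to $\Lambda$, and hence belongs to $\Lambda$. In particular $b_s(v_1,u_2)=b_s(v_1,v_2)$. Now apply Proposition \ref{horizontal}, then \eqref{solve} with $i=1$, $v=u_2$, and then \eqref{solve} with $i=2$, $v=v_1$:
\begin{align*}
\omega_M(y_1,y_2)&=(\omega_{M/G}-b_s)(u_1,u_2)=\omega_{M/G}(v_1,u_2)\\
&=(\omega_{M/G}-b_s)(v_1,u_2)+b_s(v_1,v_2)=\omega_{M/G}(v_1,v_2)+b_s(v_1,v_2).
\end{align*}
Together with \eqref{subtract}, this is \eqref{bracket}.

The assertions about the last term follow by applying \eqref{bracket} to $M=G/H$. In that case $S^{(K)}=\h^\circ_{(K)}/H$ and the first two terms are absent.
\end{proof}

\begin{remark}
If $H$ is trivial, there is a single stratum and Lemma \ref{extension} is not needed. The argument then proves the classical gauge bracket formula of \cite{MoMaRa}.
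\end{remark}

\section{Symplectic leaves and minimal coupling}

Let $\Orbit\subset\g^*$ be a coadjoint orbit, with the manifold structure of a homogeneous space. Its $(-)$ Kostant-Kirillov-Souriau form is given by
\begin{equation}\label{kks}
\omega_\Orbit^-(\xi\cdot\mu,\lambda)=-\langle\lambda,\xi\rangle,\qquad\lambda\in T_\mu\Orbit .
\end{equation}
We first describe the fibers of the leaves.

\begin{lemma}\label{fiber}
The set $C=\Orbit\cap\h^\circ_{(K)}$ is a submanifold of $\Orbit$, and the restriction of $\omega^-_\Orbit$ to $C$ descends to a symplectic form $\omega_{(K)}$ on $C/H$.
\end{lemma}

\begin{proof}
Let $r:\Orbit\to\h^*$ be restriction to $\h$. By \eqref{kks}, the kernel of $T_\mu r$ is the symplectic orthogonal $(\h\cdot\mu)^\omega$, and its image is the annihilator of $\h_\mu$ in $\h^*$. Fix $\mu\in C$ and call this image $\mathfrak a$. We may assume that $H_\mu=K$. If $W$ is a slice at $\mu$ for the $H$-action on $\Orbit$, then near $\mu$ we have $C=H/K\times(W^K\cap r^{-1}(0))$.

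All points of $W^K$ have stabilizer $K$, so $Tr$ takes values in $\mathfrak a$ along $W^K$. Since $r$ is equivariant and $r(\mu)=0$, it follows that $r(W^K)\subset\mathfrak a^K$, and also that $T_\mu r$ vanishes on $\h\cdot\mu$. So $T_\mu r$ maps $W$ onto $\mathfrak a$ and, by averaging, $W^K$ onto $\mathfrak a^K$. Thus $r:W^K\to\mathfrak a^K$ is a submersion at $\mu$, and $C$ is a submanifold.

The restricted form is closed and $H$-invariant, and it descends because $T_\mu C\subset(\h\cdot\mu)^\omega$. The tangent space $W^K\cap\ker T_\mu r$ of $C/H$ is the $K$-fixed subspace of the symplectic vector space $(\h\cdot\mu)^\omega/(\h\cdot\mu)$. By averaging, this subspace is symplectic.
\end{proof}

Let $Z=\J^{-1}(\Orbit)\cap(T^*M)_{(K)}$ and $L=Z/G$. In \cite{PeRo} these are denoted by $\tilde M\times\tilde\Orbit_{(K)}$ and $\tilde M\times_G\tilde\Orbit_{(K)}$. Under \eqref{model}, $Z$ corresponds to $T^*U\times(G\times_HC)$. Hence $Z$ is a submanifold of $T^*(M/G)\times M\times\Orbit$, and $L$ is an immersed submanifold of $S^{(K)}$ that fibers over $T^*(M/G)$ with fiber $C/H$. Every vector in $T_sL$ is the projection of a vector
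\begin{equation}\label{lift}
y=\hor_zv+(0,0,\lambda),\qquad\lambda\in T_\mu C .
\end{equation}
We denote it by the pair $(v,[\lambda])$, where $[\lambda]\in T_{[\mu]}(C/H)$ is its vertical part.

\begin{theorem}[{\cite[Theorems 6 and 7]{PeRo}}]\label{coupling theorem}
The two-form $\omega_M|_Z+(\J|_Z)^*\omega_\Orbit^-$ descends to a symplectic form $\omega_{\min}$ on $L$, namely
\[
\omega_{\min}\bigl((v_1,[\lambda_1]),(v_2,[\lambda_2])\bigr)
=\omega_{M/G}(v_1,v_2)-b_s(v_1,v_2)+\omega_{(K)}([\lambda_1],[\lambda_2]).
\]
As $\Orbit$ varies, the connected components of the manifolds $(L,\omega_{\min})$ are the symplectic leaves of $S^{(K)}$.
\end{theorem}

\begin{proof}
The two-form is closed and invariant. It vanishes when one argument is $\xi\cdot z$, since \eqref{noether} and \eqref{kks} give
\[
\omega_M(\xi\cdot z,y)=\langle T\J(y),\xi\rangle=-\omega_\Orbit^-(\xi\cdot\mu,T\J(y)),\qquad y\in T_zZ .
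\]
So it descends to a closed form on $L$. The vector \eqref{lift} lies in $E_z$ and satisfies $Tp(y)=v$ and $T\J(y)=\lambda$. The formula for $\omega_{\min}$ is therefore immediate from Proposition \ref{horizontal}.

A vector in the kernel of $\omega_{M/G}-b_s$ is $\omega_{M/G}$-orthogonal to $\Lambda$, so it lies in $\Lambda$. It is then in the kernel of $b_s$, hence of $\omega_{M/G}$, and so it is zero. With Lemma \ref{fiber}, this shows that $\omega_{\min}$ is nondegenerate.

Finally, let the invariant function $F$ locally induce $f\in C^\infty(S^{(K)})$. By the definition of the reduced bracket, $X_F$ projects to $X_f$. The flow of $X_F$ preserves $\J$ and, being equivariant, it preserves stabilizers. So it restricts to a flow on $Z$, and the contraction of our two-form with $X_F$ is $\ed(F|_Z)$. Thus the flow of $X_f$ restricts to the Hamiltonian flow of $f|_L$ for $\omega_{\min}$. Since $L$ is immersed and $\omega_{\min}$ is nondegenerate, the vectors $X_f(s)$ span $T_sL$. The components of $L$ are therefore the orbits of the Hamiltonian flows of $S^{(K)}$, that is, its symplectic leaves, and $\omega_{\min}$ is their symplectic form.
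\end{proof}

\end{document}
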